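\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Complete correspondence between Holographic and Gauss-Bonnet dark energy requires two scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a single Gauss-Bonnet action reproduces all flat universes containing dust and event-horizon holographic dark energy with a given parameter $c$. We prove that one scalar field never suffices. For any smooth potential and coupling, and for a canonical, phantom or auxiliary field, at most countably many of these universes are reproduced, even during arbitrarily short time intervals. Two fields always suffice, and we construct the action by quadratures. For a positive definite kinetic term, the correspondence can be free of ghost and gradient instabilities at all times if and only if $c\geq 2/3$. For $2/3\leq c<1$ this includes the matter era, the crossing of $w=-1$ and the approach to the Big Rip.
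\end{abstract}

\newpage

\section{Introduction}

The discovery that the cosmic expansion is speeding up \cite{SN} has produced a long list of dark energy models \cite{DEreview}. Many of them start from unrelated principles and yet predict similar expansion histories. It is therefore natural to ask when one model is really contained in another.

Two of these models are motivated by quantum gravity. In holographic dark energy the vacuum density is tied to an infrared length \cite{CKN}, which Li identified with the future event horizon \cite{Li} (see \cite{HDEreview} for a review). Actions for this scenario have been proposed \cite{LiMiao,Lin}, but they involve a Lagrange multiplier and add a dark radiation term to the holographic density. In Gauss-Bonnet dark energy, on the other hand, a scalar field couples to the curvature invariant that appears in the string effective action \cite{NOSasaki}.

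Setare and Saridakis \cite{SS} matched the two scenarios for an exponential coupling and a power-law scale factor. Their solutions have $\Omega_\Lambda=1$, so they contain no matter and do not cross $w=-1$. They also noticed that several other Gauss-Bonnet models fail to obey the holographic evolution law. Related correspondences exist for quintessence \cite{Zhang} and for $f(G)$ gravity \cite{Jawad}. The most general tool available is the reconstruction method of Nojiri, Odintsov and Sami \cite{NOSami}, recently applied to phantom crossing in \cite{NOO}, which provides a potential and a coupling for any one prescribed history. In all these constructions the action is fitted to a single solution. However, in the presence of matter the holographic model has a continuum of solutions for each value of its parameter $c$, and a change of initial conditions should not require a change of action.

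In this work we study the correspondence between the models themselves, that is, we look for one action that contains all these solutions. We show that it does not exist with one scalar field, that it does exist with two, and that with a positive definite kinetic term it can be made stable exactly when $c\geq2/3$.

\section{Gauss-Bonnet Dark Energy}

We set $8\pi G_N=1$ and allow for several scalar fields:
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12\gamma_{IJ}(\phi)\partial_\mu\phi^I\partial^\mu\phi^J-V(\phi)+f(\phi)G\right]+S_m .
\label{action}
\end{equation}
Here $G=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$, and $S_m$ describes minimally coupled dust with density $\rho_m\propto a^{-3}$. All functions and solutions are taken to be smooth, but not necessarily analytic. In a flat Robertson-Walker universe with $H=\dot a/a>0$ we define
\begin{equation}
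\psi=8f,\qquad \alpha=H\dot\psi,\qquad k=\frac{\gamma_{IJ}\dot\phi^I\dot\phi^J}{H^2},\qquad \epsilon=-\frac{\dot H}{H^2}.
\end{equation}
The equations of motion are
\begin{align}
\rho_\Lambda\equiv3H^2-\rho_m&=V+H^2\left(\frac k2-3\alpha\right),\label{Fr}\\
-2\dot H-\rho_m&=H^2(k-\alpha)+\frac{d}{dt}(H\alpha),\label{Ray}\\
E_I\equiv\gamma_{IJ}\left(D_t\dot\phi^J+3H\dot\phi^J\right)&+V_{,I}-3H^4(1-\epsilon)\psi_{,I}=0,\label{KG}
\end{align}
where $D_t$ is the covariant derivative in field space. Differentiating (\ref{Fr}) and adding $3H$ times (\ref{Ray}), we see that these two equations alone imply
\begin{equation}
\dot\phi^IE_I=0.\label{Bianchi}
\end{equation}

We also need the stability conditions. They were derived for one field in \cite{Calcagni,Tsujikawa}, and perturbations with several fields were studied in \cite{Koh}. The Lagrangian of a tensor mode $h$ is proportional to $Q\dot h^2-F(\nabla h)^2/a^2$, with
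\begin{equation}
Q=1+\alpha,\qquad F=1+\ddot\psi=1+\frac{\dot\alpha}{H}+\epsilon\alpha.\label{QF}
\end{equation}
For scalar modes we write $ds^2=-(1+2\Phi)dt^2+a^2(1-2\Psi)d\vec x^{\,2}$. Short wavelengths are governed by the terms with two derivatives of the perturbations:
\begin{align}
\frac{L_2}{a^3}={}&\frac12|\delta\dot\phi|^2-3Q\dot\Psi^2+3H^2\delta\dot\psi\,\dot\Psi+\frac{1}{a^2}\Big[-\frac12|\nabla\delta\phi|^2+F(\nabla\Psi)^2\nonumber\\
&-2H^2(1-\epsilon)\nabla\delta\psi\cdot\nabla\Psi+\nabla\Phi\cdot\nabla(H^2\delta\psi-2Q\Psi)\Big].
\end{align}
These terms can be read from Eqs.~(4.11) and (4.12) of \cite{Tsujikawa}. They hold for any number of fields, with norms taken in the metric $\gamma_{IJ}$, because the Gauss-Bonnet term depends on the fields only through $\psi$.

Variation of $\Phi$ gives $\Psi=H^2\delta\psi/(2Q)$. The kinetic and gradient matrices of the fields then become
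\[
\gamma_{IJ}+\frac{3H^4}{2Q}\psi_{,I}\psi_{,J}\qquad\mbox{and}\qquad\gamma_{IJ}-BH^4\psi_{,I}\psi_{,J},
\]
where
\begin{equation}
B=\frac{F+4(\epsilon-1)Q}{2Q^2}.\label{B}
\end{equation}
For one field this reproduces Eqs.~(2.14) and (2.15) of \cite{Tsujikawa}. The dust mode has zero sound speed and is not a ghost when $\rho_m>0$. Hence, for positive definite $\gamma_{IJ}$, the conditions for the absence of ghost and gradient instabilities are
\begin{equation}
Q>0,\qquad F>0,\qquad BW<1,\qquad\mbox{where}\quad W=H^4\gamma^{IJ}\psi_{,I}\psi_{,J}.\label{stab}
\end{equation}
This is what we mean below by a stable solution.

\section{Holographic Dark Energy}

The holographic density is \cite{Li}
\begin{equation}
\rho_\Lambda=\frac{3c^2}{R_h^2},\qquad R_h=a\int_a^\infty\frac{da}{Ha^2},\label{holo}
\end{equation}
with a constant $c>0$. It is convenient to use
\begin{equation}
b=\frac1c,\qquad x=\sqrt{\Omega_\Lambda}=\frac{c}{HR_h},\qquad y=x^2(1+2bx),
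\end{equation}
so that $\rho_m=3H^2(1-x^2)$. From $\dot R_h=HR_h-1$ and $\rho_m\propto a^{-3}$ one finds
\begin{equation}
\dot H=\frac{H^2}{2}(y-3),\qquad \dot x=\frac H2x(1-x^2)(1+2bx),\label{flow}
\end{equation}
and consequently
\begin{equation}
\dot y=Hy(1-x^2)(1+3bx).\label{ydot}
\end{equation}

By a \emph{holographic universe} we mean a solution of (\ref{flow}) with $H>0$ and $0<x<1$, up to a shift of $t$. It is determined by the values of $H$ and $x$ at one instant. In each of them $x$ increases strictly from $0$ to $1$ as $a$ goes from $0$ to $\infty$. Moreover $d\ln(R_h/a)/d\ln a=-bx$, so $R_h/a\to0$ and the integral in (\ref{holo}) is recovered. The equation of state is $w_\Lambda=-(1+2bx)/3$. For $c<1$ it crosses $-1$ at $x=c$, and the universe ends in a Big Rip.

For fixed $c$ the holographic universes form a one-parameter family, labelled for instance by the value of $H$ at $x=1/2$. They are all obtained from one of them by the rescaling
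\begin{equation}
H(t)\to e^{-s}H(e^{-s}t),\qquad x(t)\to x(e^{-s}t),\qquad s\in\mathbb R.\label{scale}
\end{equation}
We say that a solution of (\ref{action}) \emph{reproduces} a holographic universe on a time interval if the two have the same $H(t)$ and $\rho_\Lambda(t)$ there. We call the correspondence \emph{complete} if one action reproduces every holographic universe with the given $c$ for its whole lifetime.

\section{Correspondence with one scalar field}

Let us begin with one field and $\gamma_{11}=\gamma$. The values $\gamma=\pm1$ give the canonical and phantom models of \cite{SS}, while $\gamma=0$ covers $f(G)$ gravity in its auxiliary field form. The aim of this section is to establish the following result.

\medskip
\noindent\emph{For any $c>0$, any $\gamma\in\{1,-1,0\}$ and any smooth $V$ and $f$, at most countably many holographic universes are reproduced on some open time interval.}
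\medskip

\noindent A field-dependent $\gamma$ adds nothing, since on a suitable smaller field interval with rational endpoints it either vanishes identically or can be normalized to $\pm1$.

Write $u=\dot\phi$ and $\xi=\psi'$, where a prime denotes $d/d\phi$. If a holographic universe is reproduced, equations (\ref{Fr})--(\ref{KG}) become
\begin{align}
\frac\gamma2u^2+V-3\xi H^3u&=3x^2H^2,\label{e1}\\
\gamma u^2-\xi H^3u+\frac{d}{dt}(\xi H^2u)&=2H^2x^2(1-bx),\label{e2}\\
\gamma(\dot u+3Hu)+V'&=\frac32\xi H^4(y-1).\label{e3}
\end{align}
Since $\dot x>0$, the right side of (\ref{e2}) cannot vanish on an interval. We may therefore shrink the interval so that $u\neq0$, and $\gamma$ and $\xi$ cannot both vanish on any part of it.

The idea is that these equations tie both $H$ and $x$ algebraically to the value of the field, which leaves no room for a continuous parameter. To make this precise, consider all polynomials with rational coefficients in $b$, $H$, $x$, in $u$ and its time derivatives, and in $V$, $\xi$ and their $\phi$-derivatives. Along the given solution they form a countable ring of functions of $t$, closed under $d/dt$. The boundary of the zero set of each function is closed and nowhere dense. By Baire's theorem some instant $t_0$ lies on none of these boundaries, so a function of the ring that vanishes at $t_0$ vanishes near $t_0$. The quotients of the germs at $t_0$ thus form a field, to whose algebraic closure $d/dt$ extends uniquely.

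In this closure, let $K$ be the set of elements that are algebraic over the field generated by $b$, $V$, $\xi$ and their $\phi$-derivatives. It is an algebraically closed field, and for $\kappa\in K$ we have $\dot\kappa=u\kappa'$ with $\kappa'\in K$. We will show that
\begin{equation}
x\in K\qquad\mbox{and}\qquad H\in K.\label{claim}
\end{equation}

Suppose first that $x\in K$ but $H\notin K$. Then $\dot x=ux'$ and (\ref{flow}) give $u=\kappa H$ with $0\neq\kappa\in K$. Equation (\ref{e1}) is now a polynomial identity in $H$, whose coefficients give $\xi=0$ and $\gamma\kappa^2=6x^2$. Equation (\ref{e2}) then gives $bx=-2$, which is impossible.

It remains to exclude $x\notin K$. In this case $x$ is transcendental over $K$. By the Newton-Puiseux theorem \cite{Walker}, any algebraic extension of $K(x)$ embeds in the field of formal series in descending fractional powers of $x$ with coefficients in $K$. We compare leading powers, as is classical in differential algebra \cite{Rosenlicht}. We write $z=O(w)$, $z=o(w)$ or $z\asymp w$ when the leading exponent of $z$ is respectively at most, less than or equal to that of $w$, the exponent of zero being $-\infty$. These expansions test exact identities, so it does not matter that the physical values of $x$ are less than one.

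For $\gamma=0$, equation (\ref{e3}) states that $H^4(y-1)=\kappa$ with $0\neq\kappa\in K$. Hence $H\asymp x^{-3/4}$, and (\ref{e1}) gives $u\asymp x^{11/4}$. The logarithmic time derivative of $H^4(y-1)=\kappa$ is
\begin{equation}
2H(y-3)+\frac{Hy(1-x^2)(1+3bx)}{y-1}=\frac{\kappa'}{\kappa}u.
\end{equation}
The left side has leading term $bHx^3\asymp x^{9/4}$, while the right side is either zero or $\asymp x^{11/4}$. This is a contradiction.

Let us now take $\gamma=\pm1$. Eliminating $\dot H$ and $\dot u$ from (\ref{e2}) we obtain
\begin{align}
\gamma u^2+\xi'H^2u^2+\xi H^3u(y-7)+\frac32\gamma\xi^2H^6(y-1)&-\gamma\xi V'H^2\nonumber\\
&=2H^2x^2(1-bx).\label{e4}
\end{align}
We proceed in four steps.

First, $xH\asymp1$ is impossible. Indeed, (\ref{e1}) would give $u=O(1)$, so the left side of (\ref{e4}) would be $O(1)$ while the right side is $\asymp x$. The same argument shows that $H$ is algebraic over $K(x)$. Otherwise $x$ would be transcendental over $K(xH)$, and expanding with coefficients in the algebraic closure of that field we would have $xH\asymp1$. By (\ref{e1}), $u$ is algebraic over $K(x)$ too. We fix an expansion of $K(x,H,u)$, in which $xH\asymp x^p$ with $p\neq0$.

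Second, every $z\in K(x,H,u)$ satisfies
\begin{equation}
\dot z=u\,\partial z+\dot x\,\frac{dz}{dx},\label{chain}
\end{equation}
where $\partial$ applies the prime to each coefficient of the series. This holds because both sides are derivations that agree on $K(x)$, and hence on its algebraic extensions. Note that $\partial z=O(z)$ and $\dot x/x=-bHx^3(1+o(1))$. For $z=xH$, equation (\ref{flow}) gives $\dot z/z=H(bx-1)$, and so (\ref{chain}) reads
\[
H(bx-1)=-pbHx^3(1+o(1))+O(u).
\]
Since $p\neq0$, it follows that
\begin{equation}
Hx^3=O(u).\label{small}
\end{equation}
In particular $xH=o(u)$ and $Hy=O(u)$.

Third, if $H=o(1)$, these estimates make every term of (\ref{e4}) except $\gamma u^2$ of order $o(u^2)$, which is impossible. Thus $1=O(H)$ and $1=o(u)$. In (\ref{e1}) both $V$ and $x^2H^2$ are then $o(u^2)$, so $\xi\neq0$ and $u\asymp H^3$. Now (\ref{small}) gives $y=O(H^2)$, and (\ref{e1}) gives
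\begin{equation}
u=6\gamma\xi H^3+\frac{2\gamma(3x^2H^2-V)}{u}=6\gamma\xi H^3+O(H).\label{uexp}
\end{equation}
Substitution in (\ref{e4}) yields $36\xi^2\xi'H^8+\frac{15}{2}\gamma\xi^2H^6y=O(H^6)$, that is
\begin{equation}
y=\lambda H^2+O(1),\qquad\lambda=-\frac{24}{5}\gamma\xi'.\label{yexp}
\end{equation}
Here $\lambda\neq0$, because $y\asymp x^3$.

Fourth, we differentiate (\ref{yexp}). By (\ref{chain}) and (\ref{small}), the derivative of the remainder is $O(u)=O(H^3)$. Using (\ref{flow}) and (\ref{uexp}) we get $\dot y=(6\gamma\xi\lambda'+\lambda^2)H^5+O(H^3)$, and therefore
\[
\frac{\dot y}{Hy}=\kappa y+O(1),\qquad\kappa=1+\frac{6\gamma\xi\lambda'}{\lambda^2}\in K.
\]
Comparison with the holographic law (\ref{ydot}) requires
\begin{equation}
(1-x^2)(1+3bx)-\kappa x^2(1+2bx)=O(1).
\end{equation}
The left side is a polynomial in $x$ over $K$, so it must have degree at most zero. But its coefficient of $x$ is $3b\neq0$. This contradiction proves (\ref{claim}).

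We can now count. By (\ref{claim}), each of $H$ and $x$ satisfies near $t_0$ a polynomial equation with nonvanishing leading coefficient. The coefficients are polynomials over $\mathbb Q$ in $b$, $V$, $\xi$ and their $\phi$-derivatives. Since $u\neq0$, there is a nearby instant $t_1$ at which $\phi$ is rational. Then $H(t_1)$ and $x(t_1)$ are algebraic over the field of numbers generated by $b$ and by the values of $V$, $\xi$ and their derivatives at rational points. This field is countable and does not depend on the solution. Since the pair $(H(t_1),x(t_1))$ determines the universe, the result follows.

The word ``countably'' cannot be replaced by ``finitely''. Given a sequence of holographic universes and a compact time interval in each, take $\gamma=1$ and $\phi=t+\mbox{const}$, with constants that make the field ranges disjoint and send them to infinity. On each range solve the linear equation (\ref{e2}) for $\xi$ and read $V$ from (\ref{e1}), as in \cite{NOSami}. Equation (\ref{e3}) follows from (\ref{Bianchi}), and the pieces can be joined smoothly.

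\section{Correspondence with two scalar fields}

We now construct a complete correspondence for every $c>0$. The rescaling (\ref{scale}) will be a symmetry of the field equations, realized by the shift of a dilaton $\sigma$ as in scale-invariant cosmology \cite{Wetterich}. We take
\begin{equation}
\gamma_{IJ}d\phi^Id\phi^J=d\chi^2+Z(\chi)d\sigma^2,\qquad V=e^{-2\sigma}U(\chi),\qquad f=e^{2\sigma}Y(\chi),\label{model}
\end{equation}
with $Z>0$.

Fix one holographic universe, with its Big Bang at $t=0$. Equations (\ref{Ray}) and (\ref{Fr}) amount to
\begin{equation}
k=2x^2(1-bx)+(1+\epsilon)\alpha-\frac{\dot\alpha}{H},\qquad V=H^2\left(3x^2+3\alpha-\frac k2\right).\label{kV}
\end{equation}
Choose any $\alpha(t)$ for which $k>0$ at all times. This is always possible, since one may prescribe $k$ and solve the linear equation for $\alpha$. Let $\psi(t)$ be a primitive of $\alpha/H$, and define $J(t)$ by
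\begin{equation}
HJ=H(2+\alpha)+2H^3\psi-\rho_mt.\label{J}
\end{equation}
This combination is suggested by the momentum constraint of the long-wavelength formalism \cite{SB}, applied to the family (\ref{scale}), but we only need the following identity. By (\ref{Ray}) and the conservation of dust, the operator $d/dt+3H$ maps the three terms of (\ref{J}) to
\[
H^2(6+4\alpha-k)-\rho_m,\qquad 2H^2\alpha+6H^4(1-\epsilon)\psi,\qquad-\rho_m.
\]
Adding them and using (\ref{kV}) we obtain
\begin{equation}
\left(\frac{d}{dt}+3H\right)(HJ)=2V+6H^4(1-\epsilon)\psi.\label{Jdot}
\end{equation}

Now choose any smooth $Z(t)>J^2/k$ and integrate
\begin{equation}
\dot\sigma=\frac{HJ}{Z},\qquad\dot\chi=H\sqrt{k-\frac{J^2}{Z}}.\label{fields}
\end{equation}
Since $\dot\chi>0$, the time is a smooth function of $\chi$ on an open interval. The quantities
\begin{equation}
Z(t),\qquad U=e^{2\sigma(t)}V(t),\qquad Y=\frac18e^{-2\sigma(t)}\psi(t)
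\end{equation}
thus become functions of $\chi$, and they define the model (\ref{model}).

We have $\dot\chi^2+Z\dot\sigma^2=kH^2$, so (\ref{Fr}) and (\ref{Ray}) hold by (\ref{kV}). The equation $E_\sigma=0$ is exactly (\ref{Jdot}), and $E_\chi=0$ follows from (\ref{Bianchi}). The chosen universe is therefore reproduced. Finally, the field equations of (\ref{model}) are invariant under (\ref{scale}) combined with
\begin{equation}
\sigma(t)\to\sigma(e^{-s}t)+s,\qquad\chi(t)\to\chi(e^{-s}t),
\end{equation}
because each of their terms is multiplied by $e^{-2s}$. Hence the same action reproduces every holographic universe with the given $c$. The quantities in (\ref{stab}) are invariant as well, so it is enough to examine stability in one universe.

Let us first find a necessary condition. Adding the expressions for $F$ and $k$ in (\ref{QF}) and (\ref{kV}), with $2\epsilon=3-y$, gives
\begin{equation}
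(4-y)Q=F+k+3(1-x^2).
\end{equation}
This holds for any number of fields. If $\gamma_{IJ}$ is positive definite and $Q,F>0$, it forces $y<4$. Since $y\to1+2b$ at late times, stability at all times requires $b\leq3/2$, that is $c\geq2/3$.

To show that this condition is sufficient, we take
\begin{equation}
\alpha=2x=2\sqrt{\Omega_\Lambda}.\label{choice}
\end{equation}
Equations (\ref{QF}), (\ref{B}), (\ref{flow}) and (\ref{kV}) then give
\begin{align}
k&=2x\left[2+x-bx(1+x)\right],\\
V&=H^2x\left[4+(2+b)x+bx^2\right],\\
Q&=1+2x,\qquad F=1+4x+2bx^2-2x^3-4bx^4,\\
2Q^2B&=3+8x+2(b-1)x^2-(6+4b)x^3-12bx^4.
\end{align}
It follows that $k-2\alpha^2B=2xP/Q^2$, where
\begin{equation}
P=2+(3-b)x-(4+5b)x^2+(8-12b)x^3+(12+4b)x^4+24bx^5.
\end{equation}

The functions $k$, $F$ and $P$ are affine in $b$, so we need to check their signs only at $b=0$ and $b=3/2$. At $b=0$ all three are positive for $0<x<1$, because $4x>2x^3$ and $2+3x>4x^2$. At $b=3/2$ we have
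\begin{align}
k&=x(1-x)(4+3x),\qquad F=(1-x)(1+5x+8x^2+6x^3),\\
2P&=(4-23x^2+36x^4)+x(3-20x^2+72x^4).
\end{align}
The last two brackets are quadratics in $x^2$ with discriminants $-47$ and $-464$, so they are positive. Thus, for $0<b\leq3/2$ and $0<x<1$,
\begin{equation}
k>0,\qquad Q>0,\qquad F>0,\qquad B<\frac{k}{2\alpha^2}.\label{signs}
\end{equation}

It remains to bound $W$, for which we use the freedom in $Z$. Take any smooth function satisfying
\begin{equation}
Z\geq1+\frac{5J^2}{k}+\frac{5kH^4\psi^2}{x^2},\label{Z}
\end{equation}
for example the right side itself. Then $J^2/Z\leq k/5$ and $4H^4\psi^2/Z\leq\alpha^2/(5k)$, and multiplying these gives $2H^2|\psi J|/Z\leq\alpha/5$. From $\psi_{,\sigma}=2\psi$ and $\dot\psi=\psi_{,\chi}\dot\chi+2\psi\dot\sigma$ we find
\begin{equation}
W=\frac{4H^4\psi^2}{Z}+\frac{(\alpha-2H^2\psi J/Z)^2}{k-J^2/Z}\leq\frac{\alpha^2}{5k}+\frac{9\alpha^2}{5k}=\frac{2\alpha^2}{k}.
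\end{equation}
Together with (\ref{signs}) this gives $BW<1$, so all the conditions (\ref{stab}) hold. Combining the last two sections, we arrive at the following result.

\medskip
\noindent\emph{For every $c>0$, the smallest number of scalar fields that allows a complete correspondence is two. With a positive definite kinetic term, a complete correspondence that is stable at all times exists if and only if $c\geq2/3$. In this range two fields and a positive potential suffice, and below it no number of fields does.}
\medskip

Let us add some comments. For $c\geq1$ one may also take $\alpha=\psi=0$, since then $k=2x^2(1-bx)>0$. This gives a complete and stable correspondence in which the fields and the gravitational waves propagate at the speed of light. For $c<1$ the same choice makes $k$ negative once $x>c$, so the Gauss-Bonnet coupling is indispensable. The threshold $2/3$ lies among the fitted values of $c$. For example, CMB and DESI 2024 data combined with three different supernova samples give $c=0.673\pm0.023$, $0.642\pm0.028$ and $0.701\pm0.024$ \cite{DESIfit}.

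We can also see why the obstruction of Section 4 did not appear in \cite{SS}. At $\Omega_\Lambda=1$ the rescaling (\ref{scale}) maps a power law to itself, up to a shift of time, so there is only one history to reproduce. The method of \cite{NOSami} likewise handles any single holographic universe, once (\ref{flow}) has been solved. What one field cannot reproduce is the continuous freedom in the initial conditions, and in (\ref{model}) this freedom is carried by $\sigma$.

\section{Conclusions}

We have determined when one Gauss-Bonnet action contains all flat holographic universes with dust and a given $c$. With one scalar field this never happens. Any potential and coupling reproduce at most countably many of them, and the same is true of quintessence, phantom and $f(G)$ models, which are special cases. With two fields a complete correspondence exists for every $c$. For a positive definite kinetic term it can be kept free of ghost and gradient instabilities, from the matter era to the end of the expansion, precisely when $c\geq2/3$.

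These are results on the relation between two theories. The two-field models also have solutions that are not holographic, and we have not shown that the holographic ones are attractors. We have not examined stability for phantom or indefinite kinetic terms. Finally, for the choice (\ref{choice}) the squared tensor speed $F/Q$ tends to one at early times but departs from it later. That model is therefore not proposed as a fit to the gravitational wave speed bound \cite{GW}.

\end{document}
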